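\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\eps}{\varepsilon}

\title{Peeling with Simple Tabulation Hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We hash each key of a set $X$ into $d\geq 3$ arrays of $n$ bins using simple tabulation, and ask whether $X$ can be emptied by repeatedly removing a key that is alone in one of its bins. This property, peelability, is what makes invertible Bloom lookup tables, XOR filters and many perfect hash functions work. We prove that, for every key set, peeling succeeds all the way up to the load threshold of fully random hashing. We also find the exponent of the worst-case failure probability. If $\alpha_k$ is the fully random threshold for $k$ arrays and the load lies strictly between $\alpha_{k-1}$ and $\alpha_k$, where $3\leq k\leq d$, then this probability is $n^{-(d-k+1)+o(1)}$. The results extend to spatially coupled layouts, so a single evaluation of a simple tabulation hash function gives peelability with $1+\eps$ bins per key. The previous analysis of simple tabulation required more than $4$ bins per key.
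\end{abstract}

\section{Introduction}
Suppose that a set $X\subseteq U$ of $m$ keys is distributed into $d$ arrays of $n$ bins, the key $x$ going to bin $h_j(x)$ of array $j$ for $j=1,\dots,d$. We call $m/n$ the \emph{load}. To \emph{peel} $X$ is to keep removing keys that are alone in one of their bins, and $X$ is \emph{peelable} if nothing is left at the end. Equivalently, $X$ contains no \emph{stopping set}, that is, no non-empty subset in which every key shares each of its bins with another key of the subset. How large can the load be before peeling fails, and how likely is it to fail at smaller loads? The answers determine the space and the reliability of invertible Bloom lookup tables~\cite{GM}, of Bloomier and XOR filters~\cite{CKRT,GL}, and of widely used perfect hash functions~\cite{MWHC,BPZ}.

With fully random hashing there is a sharp threshold. For $d\geq3$ put
\[
f_d(y)=\frac{y}{(1-e^{-y})^{d-1}},\qquad \alpha_d=\min_{y>0}f_d(y).
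\]
At a fixed load below $\alpha_d$ the keys are peelable with probability $1-o(1)$, and at a fixed load above $\alpha_d$ with probability $o(1)$. This is due to Molloy~\cite{Molloy} and, for separate arrays, to Botelho et al.~\cite{BWZ}. The thresholds $\alpha_3\approx2.455$, $\alpha_4\approx3.089$, $\alpha_5\approx 3.509,\dots$ increase with $d$. Three arrays thus need about $1.222$ bins per key.

An implementation has to use a concrete hash function, and one would like the same numbers to hold for a fast one, whatever the input. Aamand and Thorup~\cite{AT} obtained such a result for Bloom filters. They proved that with simple tabulation hashing a bin is non-empty with the fully random probability, up to low-order terms. Peeling asks for considerably more. It depends on the joint behaviour of all bins through an unbounded number of rounds, and one stopping set anywhere makes it fail. The known result for simple tabulation, by Dahlgaard et al.~\cite{DKRT}, is that at load $1-\Omega(1)$ the keys are peelable with probability $1-O(n^{1-\lfloor d/2\rfloor})$. This says nothing for $d=3$, and it needs more than $4$ bins per key.

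In this paper we show that simple tabulation has exactly the fully random threshold. We also show that it does differ from fully random hashing in the probability of failure, and we determine by how much.

\subsection{Simple tabulation hashing}
In simple tabulation~\cite{Zobrist,PT} a key is a string $x=(x[0],\dots,x[c-1])\in U=\Sigma^c$, and
\[
h(x)=T_0[x[0]]\oplus\cdots\oplus T_{c-1}[x[c-1]],
\]
where the entries of the character tables $T_i$ are independent, uniformly random bit strings. We take $n=2^r$ and cut a $(dr)$-bit hash value into $h_1(x),\dots,h_d(x)$. The $h_j$ are then independent simple tabulation hash functions, all computed with the same $c$ lookups. The scheme is only $3$-independent, and its tables may hold as few as $m^{1/c}$ entries each.

Throughout, $d$ and the bound $\alpha$ on the load are constants, and $n\to\infty$. It is customary to assume $c=O(1)$, but we only need
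\[
c=O\big((\log n)^{1/7}\big).
\]
Our upper bounds are uniform in $\Sigma$ and $X$. Some restriction on $c$ is unavoidable. If $n=2^c$ and $X=\{0,1\}^c$, then each $h_j$ is a singular affine map on $X$ with probability at least $1/2$, and if they all are, then $X$ is a stopping set. We write $[n]=\{0,\dots,n-1\}$, and logarithms are base $2$.

\subsection{Main Results}
\paragraph{The peeling threshold:} Our main theorem is the following.

\begin{thm}\label{main}
Let $3\leq k\leq d$ and $0<\alpha<\alpha_k$. Let $X\subseteq U$ be any fixed set of at most $\alpha n$ keys, hashed into $d$ arrays of $n$ bins by simple tabulation. Then
\[
\Pr[X\text{ is not peelable}]\leq n^{-(d-k+1)+o(1)}.
\]
\end{thm}

With $k=d$, the theorem says that peeling succeeds with probability $1-n^{-1+o(1)}$ at every load below the fully random threshold. With $k=3$, it gives failure probability $n^{2-d+o(1)}$ at every load below $2.455$. This is the fully random exponent, for at any fixed positive load some two keys get the same $d$ bins with probability $\Theta(n^{2-d})$. In particular, for three arrays simple tabulation matches both the threshold and the failure exponent. This contrasts with two-table cuckoo hashing, where simple tabulation can fail with probability $\Theta(n^{-1/3})$ and fully random hashing fails with probability $O(1/n)$~\cite{PT}.

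\paragraph{The failure probability is tight:} The steps in the exponent are real. Put $\alpha_2=0$.

\begin{thm}\label{lower}
Let $3\leq k\leq d+1$ and $\alpha>\alpha_{k-1}$. For $c=2$ there is a set of at most $\alpha n$ keys which fails to be peelable with probability $\Omega(n^{-(d-k+1)})$.
\end{thm}

The two theorems determine the worst-case exponent at all loads other than the thresholds themselves. The set in Theorem~\ref{lower} has the form $[2]\times[m/2]$, which also limits the concentration of the number of non-empty bins~\cite{AT}. One coincidence in a character table, of probability $1/n$, makes an entire array useless for this set. Theorem~\ref{main} says that no input offers a polynomially cheaper way to fail.

\subsection{Other Layouts}\label{layouts}
With fully random hashing, one can peel at higher densities by letting each key choose its bins in a random window of the arrays. This is known as spatial coupling~\cite{KRU,DW,Walzer}. We therefore work in a more general model.

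Let each array consist of \emph{segments} of $n$ bins, indexed by a fixed finite set $I$. The simple tabulation function now outputs $h(x)=(\tau(x),h_1(x),\dots,h_d(x))$, where the \emph{type} $\tau(x)$ has a constant number $b$ of bits. A \emph{layout} is a list of maps $\sigma_1,\dots,\sigma_d:\{0,1\}^b\to I$. In array $j$, the key $x$ goes to the bin at \emph{offset} $h_j(x)$ in segment $\sigma_j(\tau(x))$. The \emph{plain} layout considered above has $b=0$ and $|I|=1$. Fully random peeling is analysed through the recursion (see~\cite{LMS})
\begin{equation}\label{DE}
q_0(j,i)=1,\qquad
q_{\ell+1}(j,i)=1-\exp\Big(-\alpha2^{-b}\sum_{\tau:\,\sigma_j(\tau)=i}\ \prod_{l\neq j}q_\ell(l,\sigma_l(\tau))\Big).
\end{equation}
We call $\alpha>0$ \emph{admissible} if $q_\ell(j,i)\to0$ for all $j$ and $i$ as $\ell\to\infty$. For the plain layout this means $\alpha<\alpha_d$, and $q_1=1-e^{-\alpha}$ is the fraction of non-empty bins.

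\begin{thm}\label{general}
Fix a layout with $d\geq3$ and an admissible $\alpha$. With simple tabulation, any fixed set of at most $\alpha n$ keys is peelable with probability $1-n^{-1+o(1)}$.
\end{thm}

Let $\psi(y)=y+y^2/(e^y-1-y)$. This is the mean of a Poisson($y$) variable conditioned on being at least $2$, so it is increasing. Define $y_d$ by $\psi(y_d)=d$, and put $\theta_d=f_d(y_d)/d$. The number $\theta_d$ is the threshold, in keys per bin, of $d$-ary cuckoo hashing with fully random hash functions~\cite{DGMMPR}. We have $\theta_3\approx0.918$, $\theta_4\approx0.977$ and $\theta_d>1-1/d$. Walzer~\cite{Walzer} showed that fully random, spatially coupled hypergraphs peel up to this density. We get the same from simple tabulation.

\begin{thm}\label{coupled}
Fix $d\geq3$ and $\eps>0$. For every large $m$ there is a layout, with $n=\Theta(m)$ and at most $(1+\eps)m/\theta_d$ bins in total, in which any fixed set of $m$ keys is peelable with probability $1-m^{-1+o(1)}$ under simple tabulation.
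\end{thm}

Here $m$ is arbitrary, so nothing is lost by rounding $n$ to a power of two.

\subsection{Alternatives}
One alternative is a stronger hash function, such as the highly independent functions of Siegel~\cite{Siegel} and Thorup~\cite{Thorup}, or tornado tabulation~\cite{Tornado}. These use further lookups that depend on the results of earlier ones. Aum\"uller et al.~\cite{ADW} analyse another simple class of functions on hypergraphs, treating $d$-ary cuckoo hashing at loads below $1/(d-1)$.

A second alternative is to change the data structure. For a static set one can split the keys into small groups and simulate full randomness on each group~\cite{DR}. Invertible Bloom lookup tables have been redesigned so that they work with explicit hash functions, by Fleischhacker et al.~\cite{FLOS} and recently by Klausen et al.~\cite{KPW}. Those designs have benefits that we do not claim, for instance in failure probability. Our results concern the standard structures as they are.

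\section{Applications}
We give three direct consequences of Theorem~\ref{coupled}. In each, $\eps>0$ is a constant and $d=d(\eps)$ is chosen so that there are at most $(1+\eps)m$ bins. The space bounds exclude the character tables, which take $o(m)$ bits when $|\Sigma|\leq m^{1-\Omega(1)}$.

\subsection{Invertible Bloom Lookup Tables}
In the basic table of Goodrich and Mitzenmacher~\cite{GM}, every bin stores the number of its keys and their XOR. A bin with count one reveals its key, which can then be deleted. Listing the contents is therefore the same as peeling.

\begin{cor}
Consider an invertible Bloom lookup table with $(1+\eps)m$ cells implemented with simple tabulation. After any fixed sequence of insertions and valid deletions that leaves at most $m$ keys, listing succeeds with probability $1-m^{-1+o(1)}$.
\end{cor}

\subsection{Retrieval and Filters}
Store a $v$-bit string in each bin, and let $g(x)$ be the XOR of the strings in the bins of $x$. If $X$ is peelable, then the linear forms $g(x)$, $x\in X$, are triangular and hence independent. Any prescribed values on $X$ can be realised in linear time by processing the keys in reverse peeling order~\cite{MWHC,CKRT}. This gives a retrieval structure of $(1+\eps)mv$ bits.

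For approximate membership, we store a uniformly random solution of the equations $g(x)=0$, $x\in X$, as in the homogeneous filter of~\cite{Ribbon}. We accept a query $q$ if $g(q)=0$, and we accept everything if peeling fails. If $q\notin X$ and $X\cup\{q\}$ is peelable, then $g(q)$ is uniform.

\begin{cor}
With simple tabulation, any set of $m$ keys has a filter of $(1+\eps)mv$ bits with false-positive probability at most $2^{-v}+m^{-1+o(1)}$ for each fixed query.
\end{cor}

A Bloom filter needs about $1.44mv$ bits for false-positive probability $2^{-v}$.

\subsection{Uniform Hashing}
If we instead fill the bins with independent random strings, then $g$ is fully random on any peelable set. In the plain layout, $g$ is the double tabulation function studied in~\cite{DKRT}. Theorem~\ref{coupled} gives a function that is fully random on any given set of $m$ keys with probability $1-m^{-1+o(1)}$, using $c+d$ lookups and $(1+\eps)m$ stored values. This matches the space that~\cite{DR} obtains by splitting.

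\section{Preliminaries}\label{prelim}
From now on a \textbf{character} is a pair $(i,a)\in[c]\times\Sigma$, and a key is a set of $c$ characters. We identify sets with vectors over $\F$. Then $h$ is a uniformly random linear map, given by its values on the characters. A set of keys is \textbf{connected} if it is connected under the relation of sharing a bin. Every stopping set contains a connected one. Adding keys destroys no stopping set, so in the upper bounds we assume $m=\lfloor\alpha n\rfloor$, enlarging $\Sigma$ if needed.

Fix a constant $0<\delta\leq1/10$ and put
\[
\eta=\delta/c,\quad t=\lceil2\log\log n\rceil,\quad p=\lceil2(d+2)/\eta\rceil,\quad \kappa=c(1+2pt),\quad K=2c\kappa .
\]
A character is \textbf{heavy} if it lies in more than $n^{1-\eta}$ keys of $X$, and \textbf{light} otherwise. There are at most $H=c\alpha n^\eta$ heavy characters. Since $\kappa=O(c^2\log\log n)$, the bound on $c$ gives
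\begin{equation}\label{params}
K^2=o(\log n),\qquad \kappa\log\kappa=o(\eta\log n),\qquad M:=(H+\kappa+1)^c\leq n^{\delta+o(1)}.
\end{equation}

Array $j$ is \textbf{degenerate} if $h_j(x)=h_j(x')$ for two distinct keys of $X$ with the same light characters. This depends only on the values of $h_j$ on the heavy characters. There are at most $M^2$ possibilities for $x\oplus x'$, so
\begin{equation}\label{degprob}
\Pr[\text{array $j$ is degenerate}]\leq n^{-1+2\delta+o(1)}.
\end{equation}

A \textbf{tree} at a bin $B$ is a sequence $x_1,\dots,x_s$ of keys of $X$, each placed in a \textbf{slot}. Every slot stands for a bin, and a key placed in the slot must hash to that bin. Initially there is just the root slot, which has depth $0$ and stands for $B$. When a key is placed in a slot of depth $\ell$, it opens $d-1$ new slots of depth $\ell+1$, standing for its bins in the other arrays. The \emph{members} of a slot are the key that opened it, if any, and the keys placed in it. We require the members of a slot to be distinct, but otherwise keys and bins may repeat. The \emph{shape} of the tree records which slot each position in the sequence is placed in. There are at most $(ds)^s$ shapes with $s$ keys.

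A tree is \textbf{clean} if each of its keys has a light character and no light character occurs twice in the sequence. A \textbf{certificate} of depth $\ell$ is a tree with exactly one key in each slot of depth less than $\ell$, and no other keys. A stopping set contains certificates of all depths.

We use two known inequalities. Events $A_1,\dots,A_s$ in a product space \emph{occur disjointly} if there are pairwise disjoint sets of coordinates such that the values on the $i$th set force $A_i$.

\begin{lemma}[van den Berg and Kesten~\cite{BK}, Reimer~\cite{Reimer}]\label{BKR}
In a finite product probability space, any events $A_1,\dots,A_s$ occur disjointly with probability at most $\prod_i\Pr[A_i]$.
\end{lemma}

The case $s>2$ follows from the case $s=2$ by induction. The second inequality is the fractional form of Shearer's entropy lemma.

\begin{lemma}[Chung et al.~\cite{CGFS}, Friedgut and Kahn~\cite{FK}]\label{shearer}
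Let $\mathcal A$ be a finite set of functions on a finite set $\Omega$. Suppose that subsets $x\subseteq\Omega$ have weights $\lambda_x\geq0$ with $\sum_{x\ni a}\lambda_x\geq1$ for all $a\in\Omega$. If $\mathcal A$ has at most $m$ different restrictions to each $x$ of positive weight, then $|\mathcal A|\leq m^{\sum_x\lambda_x}$.
\end{lemma}

The plan is as follows. Once the heavy characters are fixed, the branches of a clean certificate use disjoint random variables, and Lemma~\ref{BKR} will rule out clean certificates of depth $t$. A stopping set must then have a repeated character, or a similar defect, wherever we look. A single defect is not unlikely enough to be excluded everywhere, but $p$ defects in a row are. This confines any connected stopping set to very few characters. Counting such small sets gives the exponent $2-d$.

\section{Proofs of main results}
We first state four technical lemmas, whose proofs are in Section~\ref{technical}. A layout with $d\geq3$ is fixed throughout.

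Let $\Lambda$ be a set of light characters, and call the other light characters \emph{free}. A key is \emph{fresh} if it has a free character and no character in $\Lambda$. A tree is \emph{sound} if all its keys are fresh and no free character occurs twice. Sound trees are clean, and the two notions agree when $\Lambda=\emptyset$. A \textbf{defect} relative to $\Lambda$ is a tree that is not sound, but becomes sound when its last key is removed, and in which every key placed in the root slot has a free character.

\begin{lemma}\label{defect}
Let $|\Lambda|\leq\kappa$. Fix $h$ on the heavy characters so that no array is degenerate, and fix $h$ arbitrarily on $\Lambda$. For every bin $B$, the expected number of defects at $B$ with at most $\kappa$ keys is at most $n^{-2\eta/3}$.
\end{lemma}

\begin{lemma}\label{clean}
Let $\alpha$ be admissible. Fix $h$ on the heavy characters so that no array is degenerate. The probability that some bin has a clean certificate of depth $t$ is $n^{-\omega(1)}$.
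\end{lemma}

\begin{lemma}\label{few}
With probability $1-n^{-\omega(1)}$, every connected subset of $X$ that uses at most $\kappa$ light characters uses fewer than $K$ characters in total.
\end{lemma}

\begin{lemma}\label{small}
The probability that $X$ has a stopping set using at most $K$ characters is at most $n^{2-d+o(1)}$.
\end{lemma}

Together they show that degenerate arrays are the only reason why simple tabulation can have a worse exponent than fully random hashing.

\begin{prop}\label{master}
If $\alpha$ is admissible, then
\[
\Pr[X\text{ is not peelable and no array is degenerate}]\leq n^{2-d+o(1)}.
\]
\end{prop}

\begin{proof}
For $x_0\in X$ and a set $\Lambda$ of light characters containing those of $x_0$, let $C(\Lambda)$ be the connected component of $x_0$ among the keys of $X$ whose light characters all lie in $\Lambda$. It is determined by the values of $h$ on $\Lambda$ and on the heavy characters.

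Consider a sequence $(x_0,Q_1,\dots,Q_i)$ of a key and $i\leq p$ trees with at most $2t$ keys each. Let $\Lambda_l$ be the set of light characters in $x_0,Q_1,\dots,Q_l$, so that $|\Lambda_l|\leq\kappa$. We call the sequence a \emph{chain of length $i$} if, for $l=1,\dots,i$, we have $|C(\Lambda_{l-1})|\leq K^c$ and $Q_l$ is a defect relative to $\Lambda_{l-1}$ at a bin of a key of $C(\Lambda_{l-1})$.

Fix $h$ on the heavy characters so that no array is degenerate. Whether a given sequence is a chain depends only on the values of $h$ on $\Lambda_i$. Conditioned on these values, Lemma~\ref{defect} and \eqref{params} bound the expected number of ways to extend the chain by
\[
dK^cn^{-2\eta/3}\leq n^{-\eta/2}.
\]
The expected number of chains of length $p$ is thus at most $mn^{-p\eta/2}=O(n^{-d-1})$.

By this and Lemmas~\ref{clean}--\ref{small}, it is enough to show that $X$ is peelable when there is no chain of length $p$, no clean certificate of depth $t$, and no stopping set on at most $K$ characters, and when the conclusion of Lemma~\ref{few} holds.

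Suppose that $S$ is a connected stopping set. Pick $x_0\in S$, take a longest chain starting with $x_0$, and let $\Lambda$ be its set of light characters. The set $C=C(\Lambda)$ uses fewer than $K$ characters, so $|C|\leq K^c$ and $S\not\subseteq C$. As $S$ is connected, some bin $B$ contains both a key of $S\cap C$ and a key $x\in S\setminus C$. The key $x$ has a free character, since it would otherwise be in $C$.

Place $x$ in the root slot at $B$, and complete this to a certificate of depth $t$ with keys from $S$. The certificate is not clean, and so it is not sound. It therefore has a key that is not fresh, or two occurrences of a free character. The one or two offending keys and their ancestors form an unsound tree with at most $2t$ keys. Its shortest unsound prefix is a defect at $B$. This extends the chain, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{general}}]
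By Proposition~\ref{master} and \eqref{degprob}, the failure probability is at most $n^{-1+2\delta+o(1)}$, and $\delta$ can be arbitrarily small.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
Let $A\subseteq\{1,\dots,d\}$. We bound the probability that $X$ is not peelable and that $A$ is exactly the set of non-degenerate arrays. The arrays are independent, so by \eqref{degprob} those outside $A$ are all degenerate with probability at most $n^{-(d-|A|)+2\delta d+o(1)}$. This is enough when $|A|<k$.

If $|A|\geq k$, then $\alpha<\alpha_{|A|}$ is admissible for the arrays in $A$ alone, and a stopping set for all arrays is also one for these. Proposition~\ref{master} supplies an independent factor of $n^{2-|A|+o(1)}$, for a total of $n^{2-d+2\delta d+o(1)}$. Now $d-2\geq d-k+1$. We sum over $A$ and let $\delta$ be arbitrarily small.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{lower}}]
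Let $X=[2]\times[m']$ with $m'=\lfloor\alpha n/2\rfloor$. The keys $(0,a)$ and $(1,a)$ differ by a vector $z$ that does not depend on $a$. With probability $\Theta(n^{-(d-k+1)})$ we have $h_j(z)=0$ for all $j\geq k$ and $h_j(z)\neq0$ for all $j<k$. Fix the table $T_0$ so that this holds.

In each array $j<k$, merge the bins $v$ and $v\oplus h_j(z)$. The table $T_1$ then places the $m'$ pairs $[2]\times\{a\}$ fully randomly in $k-1$ arrays of $n/2$ merged bins, at load $\alpha-o(1)$. These pairs contain a stopping set with probability $\Omega(1)$. For $k\geq4$ this is the threshold theorem of~\cite{BWZ}. For $k=3$, some two pairs get the same two merged bins with probability $\Omega(1)$.

The keys in such a set of pairs form a stopping set in $X$. In an array $j<k$, two pairs in the same merged bin both occupy each of its halves. In an array $j\geq k$, the two keys of a pair collide with each other.
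\end{proof}

\subsection{Proofs of technical lemmas}\label{technical}

\begin{proof}[\textbf{Proof of Lemma~\ref{defect}}]
Fix a shape with $s\leq\kappa$ keys, and let the last key be placed in a slot $\beta$ in array $j$. For an upper bound we ignore segments and only require the offsets in each slot to agree. Write $\varphi(x)$ for the set of free characters of $x$. At most $M$ keys have any given value of $\varphi$.

Consider a sequence $x_1,\dots,x_s$ that satisfies the conditions on characters and distinctness in the definition of a defect. The sets $\varphi(x_1),\dots,\varphi(x_{s-1})$ are non-empty and disjoint, so these keys have independent uniform hash values. They fit their slots with probability $n^{-(s-1)}$. Conditioned on this, the offsets of the slots that they open are independent and uniform.

There are four cases. In each we bound the expected number of defects, omitting a factor of at most $\max(1,\alpha)^\kappa$ that comes from powers of $m/n$.

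\emph{1. The set $\varphi(x_s)$ is non-empty and is not a union of sets $\varphi(x_i)$ with $i<s$.} Then $h(x_s)$ is independent of the earlier hash values, and $x_s$ fits $\beta$ with probability $1/n$. As the tree is not sound, $x_s$ contains a character of $\Lambda$ or a free character of an earlier key. This leaves at most $(c+1)\kappa n^{1-\eta}$ choices for $x_s$, so the contribution is at most $(c+1)\kappa n^{-\eta}$.

\emph{2. The set $\varphi(x_s)$ is a union of two or more sets $\varphi(x_i)$.} Choose $x_s$ first, and then two such indices $i$. Each of the two keys has at most $2^cM$ possibilities. There are thus at most $\kappa^24^cM^2m^{s-2}$ sequences, and the contribution is at most $n^{-1+2\delta+o(1)}$.

\emph{3. Either $\varphi(x_s)=\emptyset$, or $\varphi(x_s)=\varphi(x_i)$ for an earlier $x_i$ that is not a member of $\beta$.} There are at most $\kappa M$ choices for $x_s$. In the first alternative, $h_j(x_s)$ is fixed and $\beta$ is not the root slot. In the second, $h_j(x_s)$ is a fixed shift of $h_j(x_i)$, which is the offset of a slot different from $\beta$, and at least one of these two slots is not the root. Either way $x_s$ fits with probability $1/n$. The contribution is at most $n^{-1+\delta+o(1)}$.

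\emph{4. We have $\varphi(x_s)=\varphi(x_i)$ for an earlier member $x_i$ of $\beta$.} Then $x_s\neq x_i$, and the requirement $h_j(x_s)=h_j(x_i)$ involves only the fixed values of $h$. The key $x_i$ is fresh and array $j$ is not degenerate. Hence $x_s$ contains a character of $\Lambda$. Moreover, $x_s$ determines $x_i$, as two candidates would have the same light characters and the same offset. There are at most $\kappa^2n^{1-\eta}m^{s-2}$ sequences, and the contribution is at most $\kappa^2n^{-\eta}$.

Summing over all shapes gives $2^{O(\kappa\log\kappa)}n^{-\eta}$, which is at most $n^{-2\eta/3}$ by \eqref{params}.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{clean}}]
Let $E_\ell(B)$ be the event that $B$ has a clean certificate of depth $\ell$, and put $P_\ell=n^{-1}\sum_B\Pr[E_\ell(B)]$. As in the fully random analysis (see for example~\cite{JMT}), we show that $P_\ell$ is small at some constant depth and then decays doubly exponentially.

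At most $M$ keys have no light character, and they occupy $o(n)$ bins. Let $B$ be any other bin, in segment $i$ of array $j$. We claim that for constant $\ell$, uniformly in $B$ and in the fixed values,
\begin{equation}\label{local}
\Pr[E_\ell(B)]\leq q_\ell(j,i)+o(1).
\end{equation}
Let $\mathbf T$ be the tree at $B$ obtained by filling each slot of depth less than $\ell$ with all keys in its bin, except the key that opened it. Label the keys by their types, and regard $\mathbf T$ as a rooted tree up to isomorphism. Let $\mathbf G$ be the branching process, stopped at the same depth, in which a slot receives an independent Poisson$(\alpha2^{-b})$ number of keys of each type that is compatible with its segment. By \eqref{DE}, $\mathbf G$ contains a certificate of depth $\ell$ with probability $q_\ell(j,i)$. It suffices to show that $\mathbf T$ converges to $\mathbf G$ in total variation.

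Fix a shape $F$ with $s$ keys in slots of depth less than $\ell$, together with compatible types. The expected number of copies of $F$ in $\mathbf G$ is $(\alpha2^{-b})^s$. In $X$ there are $(1-o(1))m^s$ sequences of $s$ keys whose sets of light characters are non-empty and disjoint. Each is a copy of $F$ with probability $(2^bn)^{-s}$. The clean copies in $\mathbf T$ thus contribute $(\alpha2^{-b})^s+o(1)$.

Any other copy starts with a defect relative to $\Lambda=\emptyset$. Given $h$ on the light characters of a prefix, the expected number of choices for the next key is at most $\alpha+2^{cs}$. Indeed, a key with an unseen light character hits the required bin with probability at most $1/n$. The remaining keys have at most $2^{cs}$ different sets of light characters, and by non-degeneracy a bin holds at most one key for each set. By Lemma~\ref{defect}, the copies that are not clean contribute at most $n^{-2\eta/3}(\alpha+2^{cs})^s=o(1)$. So all expected subtree counts converge to those of $\mathbf G$.

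For a copy of $F$, let $Y$ be the number of further keys that $\mathbf T$ places in its slots. The number of copies with $Y=0$ is $|\mathrm{Aut}(F)|$ if $\mathbf T\cong F$, and zero otherwise. The partial sums of $\sum_a(-1)^a\binom Ya$ bound the indicator of $Y=0$ alternately from above and below. Summed over the copies of $F$, each term is a finite linear combination of subtree counts. In $\mathbf G$ the $a$th term has expectation $(\alpha2^{-b})^s(-\mu)^a/a!$ for a constant $\mu$, and this tends to zero with $a$. Hence $\Pr[\mathbf T\cong F]\to\Pr[\mathbf G\cong F]$ for every $F$. The limits sum to one over the isomorphism classes, which proves \eqref{local}.

Put $A=\max(1,d\alpha)$. By \eqref{local} and admissibility, there is a constant $\ell_0$ with $AP_{\ell_0}\leq1/2$ for all large $n$. Now let $\ell$ be arbitrary, and write $B_l(v)$ for the bin in array $l$ given by a hash value $v$. Consider a clean certificate of depth $\ell+1$ at a bin of array $j$, whose first key $x$ has hash value $v$. The events $h(x)=v$ and $E_\ell(B_l(v))$, $l\neq j$, then occur disjointly in the product space of the light characters. By Lemma~\ref{BKR},
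\[
P_{\ell+1}\leq\frac1n\sum_{j=1}^d\sum_x\sum_v\Pr[h(x)=v]\prod_{l\neq j}\Pr[E_\ell(B_l(v))]\leq d\alpha P_\ell^{d-1}.
\]
Here $x$ ranges over the keys with a light character. For these $h(x)$ is uniform, so given the type, the $d$ offsets are independent and uniform. Since $d\geq3$, we get $AP_{\ell+1}\leq(AP_\ell)^2$ for $\ell\geq\ell_0$. Thus $nP_t\leq n2^{-2^{t-\ell_0}}=n^{-\omega(1)}$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{few}}]
Inside a counterexample, grow a connected set one key at a time until its set $\Omega$ of characters has size at least $K$. Then $|\Omega|<K+c$. At least $K/c-1=2\kappa-1$ keys after the first bring a new character. Each such key $x$ shares a bin with an earlier key $x'$, so $h_j(x\oplus x')=0$ for some $j$. The vectors $x\oplus x'$ are linearly independent.

There are at most $(cm+1)^\kappa(H+1)^{K+c}\leq n^{(1+2\delta+o(1))\kappa}$ choices for $\Omega$. There are at most $(d2^{K+c})^{2\kappa-1}=n^{o(\kappa)}$ choices for $2\kappa-1$ independent vectors in $\F^\Omega$ and their arrays. For each choice the equations hold with probability $n^{-(2\kappa-1)}$. The total is at most $n^{-\kappa/2}$, and $\kappa\to\infty$.
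\end{proof}

It remains to prove Lemma~\ref{small}. Counting configurations of dependent keys is a standard step in the analysis of tabulation~\cite{PT,DKRT}. To get the exact exponent we need a sharp inequality between the number of ways to choose a stopping set and the number of equations it imposes.

Let $V_1,\dots,V_d$ be subspaces of $\F^\Omega$. Two distinct vectors are \emph{$j$-adjacent} if their sum is in $V_j$. A non-empty set $S\subseteq\F^\Omega$ is a \emph{connected stopping set} for these subspaces if it is connected under adjacency and every $x\in S$ has a $j$-adjacent vector in $S$ for every $j$. For $w:\Omega\to\mathbb R_{\geq0}$ and $x\subseteq\Omega$, put $w(x)=\sum_{a\in x}w(a)$.

\begin{lemma}\label{weight}
Let $d\geq1$, and let $S$ be a connected stopping set for $V_1,\dots,V_d$ with $\bigcup S=\Omega$. If $w(x)\leq1$ for all $x\in S$, then
\[
w(\Omega)\leq\sum_{j=1}^d\dim V_j+2-d.
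\]
\end{lemma}

\begin{proof}
For a set of vectors, $\dim$ denotes affine dimension. If $\emptyset\neq T\subseteq T'$ and all vectors of $T'$ have weight at most $1$, then
\begin{equation}\label{grow}
w\big(\textstyle\bigcup T'\big)-\dim T'\leq w\big(\textstyle\bigcup T\big)-\dim T.
\end{equation}
Indeed, a vector that enlarges the union raises the dimension by one and the weight by at most one. We use induction on $d$. For $d=1$, apply \eqref{grow} to a single vector of $S$ and note that $\dim S\leq\dim V_1$.

Let $d\geq2$. A \emph{block} is a subset $F\subseteq S$ that is a connected stopping set for some $d-1$ of the subspaces. Blocks exist, since we can take a component of $S$ after dropping one subspace. Let $\Delta(F)=\bigcup F\setminus\bigcap F$. Choose $\Delta$ to be inclusion-minimal among these sets, and call a block \emph{tight} if $\Delta(F)=\Delta$. Fix a tight block $F$ for which $\rho=\bigcap F$ has the largest weight $u$, and let $V_j$ be the subspace that it omits. Put $V_l'=V_l\cap\F^\Delta$.

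The vectors $x\cap\Delta$, $x\in F$, have weight at most $1-u$, and they form a connected stopping set for the $V'_l$ with $l\neq j$. These $d-1$ subspaces are non-zero, so $N=\sum_{l\neq j}\dim V_l'+3-d\geq2$. By induction and scaling, $w(\Delta)\leq(1-u)N\leq N-2u$. That is,
\begin{equation}\label{inside}
w(\Delta)-\sum_l\dim V'_l\leq3-d-2u-\dim V'_j.
\end{equation}

Let $\pi$ be the projection that deletes the coordinates in $\Delta$, and put $\bar S=\pi(S)$ and $\bar V_l=\pi(V_l)$. Then $\pi(F)=\{\rho\}$ and $\dim V_l=\dim V'_l+\dim\bar V_l$. By connectivity, $\dim\bar S\leq\dim\sum_l\bar V_l$. Applying \eqref{grow} to $\{\rho\}\subseteq\bar S$ gives
\[
w(\Omega\setminus\Delta)-\dim\textstyle\sum_l\bar V_l\leq u.
\]
If $V'_j\neq0$, or if the sum of the $\bar V_l$ is not direct, then adding this to \eqref{inside} proves the lemma. So assume that $V'_j=0$ and that the sum is direct. By \eqref{grow} and \eqref{inside}, it is enough to find a non-empty $T\subseteq\bar S$ with
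\begin{equation}\label{goal}
w\big(\textstyle\bigcup T\big)-\dim T\leq2u-1.
\end{equation}
If a tight block projects to some $\rho'\neq\rho$, then $T=\{\rho,\rho'\}$ works by the choice of $F$. Assume from now on that all tight blocks project to $\rho$.

An \emph{$l$-class} is the intersection of $\bar S$ with a coset of $\bar V_l$. Form the incidence graph between the points of $\bar S$ and the classes with at least two points, treating classes with different $l$ as different vertices. This graph is connected, and it has the following two properties.

First, every point $y\neq\rho$ has degree at least $2$. Otherwise $y$ is alone in its $l$-class for $d-1$ values of $l$. The set $S\cap\pi^{-1}(y)$ is then closed under those adjacencies, so it contains a block $F'$. As $\Delta(F')\subseteq\Delta$, this block is tight, which we have excluded.

Second, the $j$-class of $\rho$ has at least $3$ points. For each $x\in F$ there is a non-zero $z(x)\in V_j$ with $x\oplus z(x)\in S$, and $\pi$ is injective on $V_j$. If the class had at most two points, all $z(x)$ would be the same vector $z$. The translate $F\oplus z$ would then be a tight block that does not project to $\rho$.

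Thus all vertices except possibly $\rho$ have degree at least $2$, and some vertex has degree at least $3$. If $\rho$ is a leaf, the graph has at least as many edges as vertices, and it has a cycle avoiding $\rho$. If not, it has more edges than vertices, and so it has two distinct cycles.

Let $\mathcal Z$ be the family of subsets of $\bar S$ that have even size and sum to zero. It is closed under symmetric difference. Along a cycle the differences of consecutive points sum to zero. Since the sum of the $\bar V_l$ is direct, the differences taken in $l$-classes sum to zero for each $l$ separately. Hence, if the cycle uses an $l$-class, then the points next to $l$-classes on the cycle form a non-empty member of $\mathcal Z$.

A minimal non-empty $T\in\mathcal Z$ has $|T|\geq4$ and $\dim T=|T|-2$. It covers each element of $\bigcup T$ at least twice, so $w(\bigcup T)\leq|T|/2$. If $|T|\geq6$, then $T$ satisfies \eqref{goal}. If $|T|=4$ and $\rho\notin T$, then $T$ is a whole affine plane, so $T\cup\{\rho\}$ has dimension $3$ and weight at most $2+u$. It also satisfies \eqref{goal}.

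In the remaining case, all minimal non-empty members of $\mathcal Z$ are planes through $\rho$. The symmetric difference of two distinct non-empty members would avoid $\rho$, so $\mathcal Z$ has just one non-empty member, a plane $T\ni\rho$. Every cycle then has point set $T$ and alternates between two indices $l$ and $l'$. It pairs the points along two directions $z\in\bar V_l$ and $z'\in\bar V_{l'}$ of the plane. By directness, $z$ and $z'$ lie in none of the other projected subspaces, and the third direction $z\oplus z'$ lies in none at all. So the graph has just one cycle, and it passes through $\rho$. This contradicts what we showed above.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{small}}]
Let $S\subseteq X$ be a connected stopping set whose set $\Omega$ of characters has size at most $K$. Put $V_j=\F^\Omega\cap\ker h_j$ and $R=\sum_j\dim V_j$. By Lemma~\ref{weight} and linear programming duality, there are weights $\lambda_x\geq0$ on the keys of $S$ that cover every character at least once and have total $\nu\leq\min(K,R+2-d)$. A basic optimal solution gives positive weight to at most $K$ keys.

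Number the characters of $\Omega$. Record their positions, the keys of positive weight as sets of numbers, and the subspaces $V_j$. There are $2^{O(K^2)}$ possible records. Fix a record that admits a cover as above. By Lemma~\ref{shearer}, there are at most $m^\nu$ ways to assign distinct actual characters to the numbers so that all recorded keys belong to $X$. For each assignment, $h_j$ vanishes on $V_j$ for all $j$ with probability $n^{-R}$. The total probability is at most
\[
2^{O(K^2)}\max(1,\alpha)^K n^{2-d}=n^{2-d+o(1)}.\qedhere
\]
\end{proof}

\section{Handling spatially coupled layouts}
To deduce Theorem~\ref{coupled} from Theorem~\ref{general}, we need admissibility for a suitable layout. This is the threshold saturation phenomenon of coding theory~\cite{KRU,YJNP}, applied to hashing in~\cite{Walzer}. The area argument below is a version of theirs, included to cover our discrete layout.

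\begin{proof}[\textbf{Proof of Theorem~\ref{coupled}}]
Choose $\lambda<\lambda'<d\theta_d=f_d(y_d)$ with $d/\lambda<(1+\eps)/\theta_d$. For $y\geq2$ we have $e^y>1+y+y^2$. It follows that $\psi(d-1)<d$, so $y_d>d-1$. It also follows that $f_d$ is increasing on $[d-1,\infty)$, as its derivative has the sign of $e^y-1-(d-1)y$. All solutions of $f_d(y)=\lambda'$ are therefore bounded by some $y'<y_d$. We can thus fix a power of two $W$ such that
\begin{equation}\label{window}
1/\psi(y)>1/d+1/W\qquad\text{whenever }f_d(y)=\lambda'.
\end{equation}

Let $L_0$ be a large constant. Choose a power of two $n$ with $L_0<m/(\lambda n)\leq2L_0$, and put $L=\lceil m/(\lambda n)\rceil$ and $\alpha=\lambda L$. A type consists of $\xi\in[2^a]$ and $o_1,\dots,o_d\in[W]$. It determines a start $s=\lfloor L\xi/2^a\rfloor$ and the segments $\sigma_j=s+o_j\in[L+W-1]$. Take the constant $a$ so large that each start has probability at most $\lambda'/\alpha$. For large $L_0$, the number of bins is $dn(L+W-1)\leq(1+\eps)m/\theta_d$. Only finitely many layouts occur, so it remains to show that $\alpha$ is admissible.

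For a sequence $Q$ on $\mathbb Z$, define
\[
\bar Q(s)=\frac1W\sum_{o\in[W]}Q(s+o),\qquad
Y(s)=\lambda'\bar Q(s)^{d-1}\mathbf 1_{s\geq0},\qquad
\bar Y(i)=\frac1W\sum_{o\in[W]}Y(i-o).
\]
Iterate the map $Q\mapsto1-e^{-\bar Y}$, starting from $Q(i)=\mathbf 1_{i\geq0}$. The iterates dominate those of \eqref{DE}. They are non-decreasing in $i$, vanish for $i<0$, and decrease to a fixed point $Q$. We show that $Q=0$.

Otherwise $q=\lim_{i\to\infty}Q(i)>0$. Put $y=\lambda'q^{d-1}$. Then $q=1-e^{-y}$ and $f_d(y)=\lambda'$. Telescoping the product $Q(i)\bar Y(i)$ and rearranging the first sum gives
\[
qy=\sum_sY(s)\big(\bar Q(s)-\bar Q(s-1)\big)+\sum_iQ(i-1)\big(\bar Y(i)-\bar Y(i-1)\big).
\]
The first sum is at most an upper Riemann sum for $\int_0^q\lambda'v^{d-1}\,dv=qy/d$ with mesh at most $q/W$. It is therefore at most $qy(1/d+1/W)$. The second is a lower Riemann sum for $\int_0^y(1-e^{-v})\,dv=y-q$. Hence
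\[
\frac1{\psi(y)}=\frac{q-y(1-q)}{qy}\leq\frac1d+\frac1W,
\]
which contradicts \eqref{window}.
\end{proof}

\end{document}
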